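\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Hhat}{\widehat{H}}
\DeclareMathOperator{\covol}{covol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The finite criterion for formal duality]
{A short proof of the finite criterion\\ for formal duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B40, 11H31; Secondary 52C17}

\begin{abstract}
Cohn, Kumar, Reiher, and Sch\"urmann showed that formal duality of periodic
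configurations is equivalent to an identity for subsets of a finite abelian
group. We give a simpler proof, which needs neither a limiting argument nor
the symmetry of formal duality. The same method shortens their structure
theory, and it settles the case of Barlow packings without Galois theory or a
computer.
\end{abstract}

\maketitle

\section{Introduction}

Poisson summation converts a sum over a lattice into a sum over the dual
lattice. If we sum over the differences between points, rather than the
points themselves, then a few other periodic configurations obey a formula of
the same kind. Cohn, Kumar, and Sch\"urmann \cite{CKS} encountered such
\emph{formally dual} pairs while searching for ground states of Gaussian
potentials. More recently, Cohen, Cohn, and Viazovska \cite{CCV} used formal
duality to construct a configuration in $\R^{20}$ with an unusually large gap
in its diffraction pattern.

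The subject rests on the main theorem of Cohn, Kumar, Reiher, and Sch\"urmann
\cite[Theorem~2.8]{CKRS}, which translates formal duality into either of two
equivalent conditions on a finite abelian group. Later work such as
\cite{Sch,M,LPS} takes this translation as its starting point, and we know of
no proof other than the original one. In this paper we give a simpler proof
of the whole theorem, including the construction of the group.

Suppose $\sP$ and $\sQ$ are formally dual configurations containing $0$, with
underlying lattices $\Lambda$ and $\Gamma$. To construct the group, one must
show that $\sQ \subseteq \Lambda^*$ and $\sP \subseteq \Gamma^*$. The first
inclusion comes from Poisson summation. In \cite{CKRS} the second is deduced
by interchanging $\sP$ and $\sQ$. That requires formal duality to be
symmetric, and symmetry depends on a relation between the densities, which is
obtained from a limit of Gaussians. The two finite conditions are then
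compared by Fourier inversion, and the order of the group is computed from
each of them separately.

We avoid this detour by evaluating a single identity at the points of $\sQ$.
Its two sides are positive there, which gives the first inclusion, and they
equal $1$ on $\Gamma$, which gives the second. The two finite conditions then
turn out to be the same identity up to a constant factor. Symmetry and the
density relation become consequences of the theorem, rather than ingredients
in its proof. We use only Poisson summation and the orthogonality of
characters. The former cannot be avoided, since it is the case $\sP=\Lambda$,
$\sQ=\Lambda^*$ of the theorem.

The same evaluations shorten two longer arguments in \cite{CKRS}. One is the
reduction to primitive pairs, which we treat in
Section~\ref{section:structure}. The other is the proof that no periodic
Barlow packing except the face-centered cubic lattice has a formal dual.
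There the original argument uses Galois conjugation to bound the period by
$18$ layers, followed by a computer search. In
Section~\ref{section:nonexistence} we need only the fact that three unit
vectors with sum zero form an equilateral triangle.

Several of our steps have appeared before. The opening computation
(Lemma~\ref{lemma:pointwise}) is that of \cite[Lemma~2.5 and
Corollary~2.7]{CKRS}, and its interpretation in terms of diffraction can be
found in \cite[Section~5.1]{CCV}. Summing over all characters to find the
order of the group is also taken from \cite{CKRS}. Li, Pott, and Sch\"uler
\cite[Section~2]{LPS} use character sums of maximal absolute value to detect
imprimitive pairs in a finite group, and Park \cite[Proposition~7.1]{P} uses
diffraction peaks of full intensity to find periods of a hypothetical formal
dual. Our contribution is to apply this observation before there is any
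finite group, in order to construct it, and to remove the steps that then
become unnecessary. As far as we know, the argument for Barlow packings is
also new.

\section{Poisson summation and finite groups} \label{section:main}

Write $e(t) = e^{2\pi i t}$. For a Schwartz function
$f \colon \R^n \to \C$, set
$\widehat{f}(y) = \int_{\R^n} f(x) e(-\langle x,y\rangle)\,dx$. If $\Lambda$
is a lattice in $\R^n$, then $\Lambda^*$ denotes the lattice of vectors having
integral inner product with all of $\Lambda$. We use Poisson summation in the
form
\begin{equation} \label{eq:poisson}
\sum_{x \in \Lambda} f(x+v) = \frac{1}{\covol(\Lambda)}
\sum_{y \in \Lambda^*} \widehat{f}(y)\, e(\langle v,y\rangle)
\qquad (v \in \R^n);
\end{equation}
see \cite[Chapter~VII, Section~2]{SW}.

A \emph{periodic configuration} $\sP$ is a union of $N \ge 1$ distinct cosets
of a lattice $\Lambda$. Let $S \subset \R^n/\Lambda$ be the set of these
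cosets. The \emph{density} of $\sP$ is $\delta(\sP) = N/\covol(\Lambda)$, and
its \emph{average pair sum} is
\[
\Sigma_f(\sP) = \frac{1}{N} \sum_{v,v' \in S}\ \sum_{x \in v-v'} f(x).
\]
Neither quantity depends on the choice of $\Lambda$ or changes when $\sP$ is
translated. Throughout, $\sQ$ will be a second periodic configuration, made
up of a set $T \subset \R^n/\Gamma$ of $M$ cosets of a lattice $\Gamma$.

\begin{definition}[\cite{CKS,CKRS}]
The configuration $\sP$ is \emph{formally dual} to $\sQ$ if
$\Sigma_f(\sP) = \delta(\sP)\,\Sigma_{\widehat{f}}(\sQ)$ for all Schwartz
functions $f$.
\end{definition}

By linearity, it makes no difference whether $f$ is required to be real. We
do not assume that the relation is symmetric.

Two functions on $\R^n$ carry all the information we need. The
\emph{intensity} of $\sP$ is
\[
I_\sP(y) = \bigg| \frac{1}{N} \sum_{v \in S} e(\langle v,y\rangle) \bigg|^2
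\quad\text{for $y \in \Lambda^*$,}
\]
with $I_\sP(y)=0$ for $y \notin \Lambda^*$, and the \emph{overlap} of $\sQ$ is
\[
R_\sQ(y) = \frac{1}{M}\, \#\{(w,w') \in T \times T : w-w' = y+\Gamma\}.
\]
Thus $R_\sQ(y)$ is the fraction of $T$ that remains in $T$ after translation
by $y$. It is positive exactly when $y \in \sQ-\sQ$, and it equals $1$ exactly
when $\sQ+y=\sQ$.

\begin{lemma} \label{lemma:pointwise}
The configuration $\sP$ is formally dual to $\sQ$ if and only if
$I_\sP = R_\sQ$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:poisson} over the $N^2$ differences of elements of $S$ gives
the first of the identities
\[
\Sigma_f(\sP) = \delta(\sP) \sum_y I_\sP(y) \widehat{f}(y),
\qquad
\Sigma_{\widehat{f}}(\sQ) = \sum_y R_\sQ(y) \widehat{f}(y),
\]
and the second holds by definition. Both sums are supported on the locally
finite set $\Lambda^* \cup (\sQ-\sQ)$, so we can isolate any one coefficient
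by taking $\widehat{f}$ to be a bump function.
\end{proof}

For a finite abelian group $G$, let $\Ghat$ be its group of characters,
written additively, and define the Fourier transform of $f \colon G \to \C$ by
\[
\widehat{f}(y) = |G|^{-1/2} \sum_{x \in G} f(x) \overline{y(x)}
\qquad (y \in \Ghat).
\]
When $\Lambda \subseteq \Gamma^*$, the quotient $G=\Gamma^*/\Lambda$ is such a
group, and $\Ghat = \Lambda^*/\Gamma$ via $y(x) = e(\langle x,y\rangle)$.
Indeed, the characters of $\Gamma^*$ form the torus $\R^n/\Gamma$, and those
trivial on $\Lambda$ form $\Lambda^*/\Gamma$.

We can now state Theorem~2.8 of \cite{CKRS}, together with the inclusions on
which its formulation depends.

\begin{theorem} \label{theorem:main}
\textup{(a)} Translate $\sP$ and $\sQ$ so that both contain $0$. Then $\sP$ is
formally dual to $\sQ$ if and only if $\sP \subseteq \Gamma^*$,
$\sQ \subseteq \Lambda^*$, and the subsets $S \subseteq G = \Gamma^*/\Lambda$
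and $T \subseteq \Ghat = \Lambda^*/\Gamma$ satisfy
\begin{equation} \label{eq:first}
\bigg| \frac{1}{N} \sum_{v \in S} y(v) \bigg|^2
= \frac{1}{M}\, \#\{(w,w') \in T \times T : w-w'=y\}
\end{equation}
for all $y \in \Ghat$.

\textup{(b)} Let $G$ be any finite abelian group, and let $S \subseteq G$ and
$T \subseteq \Ghat$ have sizes $N,M \ge 1$. Then \eqref{eq:first} holds for
all $y \in \Ghat$ if and only if
\begin{equation} \label{eq:second}
\frac{1}{N^{3/2}} \sum_{v,v' \in S} f(v-v')
= \frac{1}{M^{3/2}} \sum_{w,w' \in T} \widehat{f}(w-w')
\end{equation}
for all $f \colon G \to \C$, and in that case $|G|=MN$.
\end{theorem}

\begin{proof}
(a) Suppose $I_\sP=R_\sQ$. For $y \in \sQ$ we have $I_\sP(y) = R_\sQ(y)>0$, so
$\sQ \subseteq \Lambda^*$. For $y \in \Gamma$ we have
$I_\sP(y) = R_\sQ(y)=1$. An average of unit complex numbers has absolute value
$1$ only if they all agree, and so $e(\langle p,y\rangle)$ has the same value
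for all $p \in \sP$. Taking $p=0$ shows that this value is $1$. Hence
$\sP \subseteq \Gamma^*$.

Whenever these two inclusions hold, $I_\sP$ and $R_\sQ$ both vanish outside
$\Lambda^*$, and on $\Lambda^*$ they are the two sides of \eqref{eq:first}.
Thus (a) follows from Lemma~\ref{lemma:pointwise}.

(b) Call the left and right sides of \eqref{eq:first} $I(y)$ and $R(y)$. It
suffices to test \eqref{eq:second} on the characters, since they span the
functions on $G$. If $f$ is the character $y$, then $\widehat{f}$ equals
$\sqrt{|G|}$ at $y$ and vanishes elsewhere, so \eqref{eq:second} reads
$\sqrt{N}\,I(y) = \sqrt{|G|/M}\,R(y)$. The second condition therefore says
that
\[
I = cR, \qquad\text{where } c = \sqrt{|G|/(MN)},
\]
while the first says that $I=R$. Either one forces $c=1$: the equation $I=cR$
does because $I(0)=R(0)=1$, and the equation $I=R$ does because
$\sum_y I(y) = |G|/N$ by orthogonality and $\sum_y R(y)=M$ by counting pairs.
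\end{proof}

As in \cite{CKRS}, subsets $S \subseteq G$ and $T \subseteq \Ghat$ satisfying
these conditions are called \emph{formally dual}.

\section{Structure theory} \label{section:structure}

We first recover the two facts that served as input to the original proof.

\begin{corollary} \label{corollary:symmetry}
If $\sP$ is formally dual to $\sQ$, then $\delta(\sP)\delta(\sQ)=1$ and $\sQ$
is formally dual to $\sP$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:main},
$MN = |\Gamma^*/\Lambda| = \covol(\Lambda)\covol(\Gamma)$, which is the first
assertion. The Fourier transform of $\widehat{f}$ is $x \mapsto f(-x)$, and
pair sums are unaffected by this change of sign. Applying the definition to
$\widehat{f}$ thus gives
$\Sigma_{\widehat{f}}(\sP) = \delta(\sP)\Sigma_f(\sQ)$, and we multiply by
$\delta(\sQ)$.
\end{proof}

The argument that produced the inclusion $\sP \subseteq \Gamma^*$ in fact
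determines all the periods of $\sQ$.

\begin{proposition} \label{prop:periods}
Suppose $\sP$ contains $0$ and is formally dual to $\sQ$. Then $\sQ+y=\sQ$ if
and only if $\langle p,y\rangle \in \Z$ for all $p \in \sP$.
\end{proposition}

\begin{proof}
The first condition says that $R_\sQ(y)=1$. Because $\Lambda \subseteq \sP$,
the second says that $I_\sP(y)=1$.
\end{proof}

The finite counterpart of this proposition contains both Lemma~4.1 and
Lemma~4.2 of \cite{CKRS}, which reduce the classification of formal duals to
the primitive case.

\begin{proposition}
Let $H$ be a subgroup of a finite abelian group $G$, let
$\phi \colon \Ghat \to \Hhat$ be restriction, and let $S \subseteq H$ be
nonempty. Then the formal duals of $S$ in $\Ghat$ are exactly the sets
$\phi^{-1}(T')$ with $T'$ a formal dual of $S$ in $\Hhat$.
\end{proposition}

\begin{proof}
The left side of \eqref{eq:first} equals $1$ for $y \in \ker\phi$, so every
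formal dual $T \subseteq \Ghat$ is invariant under $\ker\phi$ and has the form
$\phi^{-1}(T')$. For any nonempty set of this form, each side of
\eqref{eq:first} at $y$ equals the corresponding side for $S$ and $T'$ at
$\phi(y)$, because the fibers of $\phi$ have equal size. Since $\phi$ is
surjective, the two conditions are equivalent.
\end{proof}

\section{Non-existence of formal duals} \label{section:nonexistence}

A configuration that fills a large part of a lattice can have only a small
formal dual, in the following sense.

\begin{lemma} \label{lemma:characters}
Let $K$ be a lattice, and suppose $\sP \subseteq K$ contains $0$ and has a
formal dual. Then $m=\delta(K)/\delta(\sP)$ is an integer, and there are
characters $\chi_1=1,\chi_2,\dots,\chi_m$ of $K$ such that
\[
R_\sP(x) = \frac{|\chi_1(x)+\dots+\chi_m(x)|^2}{m^2}
\qquad\text{for all $x \in K$.}
\]
\end{lemma}

\begin{proof}
Let $\sQ$ be a formal dual containing $0$. By
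Proposition~\ref{prop:periods}, it is a union of cosets of $K^*$, and by
Corollary~\ref{corollary:symmetry} their number is
$\delta(\sQ)\covol(K^*)=m$. Each coset $w+K^*$ defines a character
$x \mapsto e(\langle w,x\rangle)$ of $K$. The formula is now the identity
$R_\sP=I_\sQ$, which holds by Corollary~\ref{corollary:symmetry} and
Lemma~\ref{lemma:pointwise}.
\end{proof}

\subsection{Barlow packings}

Let the hexagonal lattice $A_2 \subset \R^3$ be spanned by unit vectors $v_1$
and $v_2$ with $\langle v_1,v_2\rangle=1/2$. Put $u=(v_1+v_2)/3$, and let $h$
be perpendicular to $A_2$ with $|h|^2=2/3$. The periodic Barlow packings are
the configurations
\[
\sP = \bigcup_{j \in \Z} (A_2 + a_j u + jh),
\]
where $(a_j)$ is a periodic sequence in $\Z/3\Z$ whose consecutive terms
differ \cite{CS1}. They have minimal distance $1$. After a translation we may
take $a_0=0$, and then the face-centered cubic lattice corresponds to $a_j=j$
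or $a_j=-j$.

\begin{proposition}[{\cite[Proposition~5.1]{CKRS}}] \label{prop:barlow}
A periodic Barlow packing has a formal dual if and only if it is
face-centered cubic.
\end{proposition}

\begin{proof}
Every lattice has a formal dual, by \eqref{eq:poisson}. Conversely, suppose
$\sP$ has one. Let $K$ be the lattice with basis $u$, $u'=v_1-u$, and $h$.
Since $v_1=u+u'$ and $v_2=2u-u'$, each layer of $K$ consists of three cosets
of $A_2$, and $\sP$ occupies one of them. Lemma~\ref{lemma:characters}
therefore provides characters $\chi$ and $\psi$ with
$R_\sP = |1+\chi+\psi|^2/9$ on $K$.

The basis vectors have squared lengths $1/3$, $1/3$, and $2/3$, so none of
them lies in $\sP-\sP$. Hence $1+\chi(x)+\psi(x)=0$ for each basis vector $x$,
which forces $\chi(x)$ and $\psi(x)$ to be the two primitive cube roots of
unity. The relations $\psi=\chi^2$ and $\chi^3=1$ thus hold on a basis, and
so they hold on all of $K$.

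It follows that $R_\sP = |1+\chi+\chi^2|^2/9$ takes only the values $0$ and
$1$ on $K$. Every $p \in \sP$ has $R_\sP(p)>0$ and therefore satisfies
$\sP+p=\sP$. Consequently $\sP$ is a group, and $a_j=ja_1$ with $a_1=\pm1$.
\end{proof}

\subsection{The Best packing}

The Best packing is a union of $40$ cosets of $2\Z^{10}$ in $\Z^{10}$
\cite[p.~140]{CS2}. With $K=\Z^{10}$, Lemma~\ref{lemma:characters} would make
$1024/40$ an integer, so there is no formal dual. This is the divisibility
obstruction of \cite[Proposition~5.4]{CKRS}, reached in the manner of
\cite[Proposition~7.1]{P}.

\section{Open questions}

It is asked in \cite{CKRS} which of the tight packings listed by Conway and
Sloane \cite{CS1} have formal duals. Those obtained by stacking copies of
$D_4$ in $\R^5$ occupy one quarter of a lattice, and four unit complex numbers
with sum zero always form two opposite pairs. How much of the list can be
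handled by Lemma~\ref{lemma:characters} and elementary facts of this sort?

Our method depends on test functions concentrated near a single point, and so
it says nothing about the weaker duality in which only radial functions are
allowed. Is there any finite criterion in that setting?

\end{document}
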